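# Entrywise eigenvector theory down to the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cape, Tang and Priebe proved a two-to-infinity bound, a linear expansion and a row-wise central limit theorem for the eigenvectors of a low-rank matrix plus noise. For random graphs of expected degree $d$, later work reached $d\gtrsim\log n$ for the limit theorem and $d\gtrsim\log n/\log\log n$ for uniform bounds. We show that the limit theorem has a sharp threshold, reached when the smallest signal eigenvalue in modulus equals $\sqrt{2\log n/\log\log n}$. Above this threshold we determine, up to constants, both the two-to-infinity error and the remainder of the linear expansion. The upper bounds hold for general independent noise, and the row-wise expansion needs only second moments and a spectral gap.

## 1. Setting and previous results

Let $A=M+E$ be a real symmetric $n\times n$ matrix. The signal $M=U\Lambda U^\top$ is deterministic of rank $r$, with $U^\top U=I_r$ and $\Lambda$ diagonal. Let $\hat U$ hold orthonormal eigenvectors for the $r$ eigenvalues of $A$ of largest modulus. Let $W$ be the orthogonal polar factor of $U^\top\hat U$.

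We write $Z_i$ for the $i$th row of $Z$, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|Z\|_{2\to\infty}=\max_i|Z_i|$. Put
$$\lambda=\min_k|\Lambda_{kk}|,\qquad \mu=\|U\|_{2\to\infty},\qquad R=\hat U-UW-EU\Lambda^{-1}W .$$

The standard benchmark is a random graph with $r$ fixed and with expected degrees and signal eigenvalues of order $d$. The best results I know for it are the following.

- Cape, Tang and Priebe [5] assume $d\gg(\log n)^{2\xi}$ with $\xi>1$. They prove $\sqrt n\|\hat U-UW\|_{2\to\infty}\lesssim(\log n)^\xi/\sqrt d$ and $\sqrt n\|R\|_{2\to\infty}\lesssim(\log n)^{2\xi}/d$. Their central limit theorem (CLT) needs $d\gg(\log n)^{4\xi}$.
- Abbe, Fan, Wang and Zhong [2] and Lei [9] obtain uniform bounds for $d\gtrsim\log n/\log\log n$; see [9, Table 1]. Lei obtains the deviation rate $\sqrt{\log n/d}$ for $d\gtrsim\log n$. For block models with $d\asymp\log n$, [2] gives $\sqrt n\|R\|_{2\to\infty}\lesssim1/\log\log n$.
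- Xie [11] proves the CLT for $d\gtrsim\log n$, and describes this sparsity condition as minimal. His simulations suggest that $\|R\|_{2\to\infty}$ is not negligible on the CLT scale when $d\asymp\log n$.
- Finer expansions are known when the signal-to-noise ratio grows polynomially [6, 12].

For eigen*values*, a crossover at $d\asymp\sqrt{\log n/\log\log n}$ is known [4, 7]. We show that the entrywise theory extends all the way to this crossover, and we find its exact orders of magnitude.

## 2. New results

Throughout, the entries $E_{ij}$, $i\le j$, are independent, $\mathbb EE_{ij}=0$ for $i\ne j$, and $\mathbb EE_{ij}^2\le d/n$ for all $i,j$. "Whp" means with probability tending to one. Define
$$L=2\lceil\log n\rceil,\qquad \ell=1+\log_+\frac Ld,\qquad \varphi=\frac{\sqrt{L\max(d,L)}}{\ell},\qquad \gamma=\sqrt{d\ell}+\ell,$$
$$\lambda_*=\sqrt{\frac{2\log n}{\log\log n}} .$$

**Theorem 1 (random graphs).** Let $A_{ij}\sim\mathrm{Bernoulli}(M_{ij})$ for $i<j$, and $A_{ii}=0$. Fix $r$ and $c_0,\delta\in(0,1)$. Suppose that $d\to\infty$, that $\lambda\ge c_0d$, and that
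$$c_0d/n\le M_{ij}\le d/n\le1-c_0\quad\text{for all }i,j.$$

**(a)** If $\lambda\ge(1+\delta)\lambda_*$, then for every deterministic sequence $i=i_n$,
$$(\hat UW^\top-U)_i\,\Sigma_i^{-1/2}\Rightarrow N(0,I_r),\qquad \Sigma_i=\sum_{j\ne i}M_{ij}(1-M_{ij})\,\Lambda^{-1}U_j^\top U_j\Lambda^{-1}.$$
The eigenvalues of $\Sigma_i$ are of order $1/(nd)$.

**(b)** If $\lambda\ge(1+\delta)\lambda_*$, then whp
$$\sqrt n\,\|\hat U-UW\|_{2\to\infty}\asymp\frac\varphi d,\qquad \sqrt n\,\|R\|_{2\to\infty}\asymp\frac{\gamma\varphi}{d^2}+\frac{\varphi^2}{d^3},$$
with constants depending only on $r,c_0,\delta$.

**(c)** If $\lambda\le(1-\delta)\lambda_*$, there is $c>0$ such that whp, for every orthogonal $O$, at least $cn$ rows of $\hat U-UO$ have norm at least $1/(2\sqrt n)$. In particular, the conclusion of (a) fails for every choice of alignment.

Explicitly, the orders in (b) are:

| | $\sqrt n\Vert\hat U-UW\Vert_{2\to\infty}$ | $\sqrt n\Vert R\Vert_{2\to\infty}$ |
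|---|---|---|
| $d\ge\log n$ | $\sqrt{\log n/d}$ | $\sqrt{\log n}\,/\,d$ |
| $d\le\log n$ | $\dfrac{\log n}{d\ell}$ | $\dfrac{\log n}{d^{3/2}\sqrt\ell}+\dfrac{(\log n)^2}{d^3\ell^2}$ |

At $d\asymp\log n$, the bound $1/\log\log n$ of [2] thus improves to the exact order $1/\sqrt{\log n}$. Comparing the entries of the table gives three further thresholds. In the setting of (b), $\|R\|_{2\to\infty}$ is negligible compared with

- $\|\hat U-UW\|_{2\to\infty}$ if and only if $d\gg\lambda_*$;
- the entry size $n^{-1/2}$ if and only if $d\gg(\log n)^{2/3}(\log\log n)^{-1/3}$;
- the CLT scale $(nd)^{-1/2}$ if and only if $d\gg\log n$, which confirms Xie's observation.

The positive results come from two general theorems. Fix $\varepsilon\in(0,1/4]$ and put
$$\mathcal O=\{\|E\|\le(1-3\varepsilon)\lambda\},\qquad \mathcal G=\mathcal O\cap\{\|EU\|\le\varepsilon\lambda\},\qquad \eta=\frac{\|U^\top EU\|}\lambda+\frac{\|EU\|^2}{\lambda^2}.$$

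**Theorem 2 (one row, two moments).** For every $i$,
$$\mathbb E\big[1_{\mathcal G}|R_i|\big]\le C_\varepsilon\, r\Big\{\frac d{\lambda^2}\big(|U_i|+n^{-1/2}\big)+\frac{\sqrt{d/n}}\lambda|U_i|\Big\}.$$

In the scaling of [5], where $d\asymp n\rho_n\lesssim\lambda$ and $r$ is fixed, this gives
$$n\rho_n^{1/2}|R_i|=O_P\big((n\rho_n)^{-1/2}+\rho_n^{-1/2}|U_i|\big).$$
So for independent noise with second moments $O(\rho_n)$, the CLT of [5] holds under its Assumptions 2, 3 and 5 as soon as $n\rho_n\to\infty$ and $\rho_n^{-1/2}|U_i|\to0$. Its Assumption 4 and all its logarithmic conditions can be dropped.

**Theorem 3 (all rows).** Suppose that $1\le d\le n$ and
$$\mathbb E|E_{ij}|^s\le d/n\qquad(2\le s\le2L).\tag{1}$$
For every $D>0$ there is $C=C(\varepsilon,D)$ with the following property. If $n\ge C$, $\lambda\ge C\gamma$ and $\mathbb P(\mathcal G)\ge1/2$, then with probability at least $\mathbb P(\mathcal G)-n^{-D}$,
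$$\|\hat U-UW\|_{2\to\infty}\le C\mu\frac\varphi\lambda,\qquad \|R\|_{2\to\infty}\le C\mu\Big\{\frac{\gamma\varphi}{\lambda^2}+\frac{\varphi^2}{\lambda^3}+\Big(1+\frac\varphi\lambda\Big)\eta\Big\}.$$

The constant does not depend on the rank, the coherence or the condition number. Condition (1) holds when $|E_{ij}|\le1$, and after rescaling $A$ it covers Gaussian and sub-exponential noise. By Lemma 8 below, $\mathbb P(\mathcal G)\ge1-n^{-D}$ once $\lambda\ge C\sqrt{d+L}$.

Unlike the abstract framework of [5], we assume independent entries, as all the examples of [5] do. The critical window $\lambda/\lambda_*\to1$ is not treated.

**Method.** We use the Neumann series of [5] and the leave-one-out principle of [2]. The usual argument controls a leave-one-out vector by its $\ell_2$ and $\ell_\infty$ norms, which requires $\lambda\gtrsim\log n/\log\log n$ in sparse graphs. We instead close a system of inequalities for all its $\ell_p$ norms, $p\le L$, at once. (For a different $\ell_p$ leave-one-out theory, see [1].) This works with constant probability, and concentration in Hamming distance then amplifies the probability.

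In Sections 3–6, implied constants depend only on $\varepsilon$ and $D$.

## 3. Deterministic reductions

Let $\tau=(1-2\varepsilon)\lambda$. Let $\mathcal H$ be the $L^2$ space of $\mathbb C^r$-valued functions on the circle $|z|=\tau$, with the uniform probability measure. Its norm is also written $|\cdot|$. For a family $Z=(Z_j)_{j\le n}$ in any Hilbert space, put
$$\|Z\|_{2\to\infty}=\max_j|Z_j|,\qquad \|Z\|_{HS}^2=\sum_j|Z_j|^2,\qquad [Z]_s^s=\frac1n\sum_j|Z_j|^s .$$
On $\mathcal O$ we have $\|(z-E)^{-1}\|\le1/(\varepsilon\lambda)$ for $|z|\ge\tau$. Define
$$V(z)=z(z-E)^{-1}U=\sum_{k\ge0}z^{-k}E^kU,\qquad F=V-U,\qquad T=F-EU/z .$$
Their rows lie in $\mathcal H$. By Parseval's identity, $|V_i|^2=\sum_{k\ge0}\tau^{-2k}|(E^kU)_i|^2$, and similarly for $F_i$ and $T_i$.

**Lemma 4.** Let $\tilde V=\sum_{k\ge0}E^kU\Lambda^{-k}$. On $\mathcal G$, we have $\eta\le2\|EU\|/\lambda\le1$ and
$$|(\hat U-\tilde VW)_i|\lesssim\eta|V_i|,\tag{2}$$
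$$|(\hat U-UW)_i|\lesssim|F_i|+\eta|V_i|,\qquad |R_i|\lesssim|T_i|+\eta|V_i|.\tag{3}$$

*Proof.* The bound on $\eta$ is immediate. The singular values of $A$ satisfy $s_{r+1}(A)\le\|E\|$ and $s_r(A)\ge s_r(AU)\ge\lambda':=(1-\varepsilon)\lambda$.

Write $A=\hat U\hat\Lambda\hat U^\top+\hat U_\perp\hat\Lambda_\perp\hat U_\perp^\top$. From $\hat\Lambda_\perp\hat U_\perp^\top U=\hat U_\perp^\top U\Lambda+\hat U_\perp^\top EU$ we get
$$\|(I-UU^\top)\hat U\|=\|\hat U_\perp^\top U\|\le\|EU\|/(3\varepsilon\lambda).$$
Put $H=U^\top\hat U$. Since $1-\cos\theta\le\sin^2\theta$ on $[0,\pi/2]$, we have $\|H-W\|\lesssim\eta$. Moreover,
$$K:=H\hat\Lambda-\Lambda H=U^\top E\hat U=U^\top EUH+(EU)^\top(I-UU^\top)\hat U$$
satisfies $\|K\|\lesssim\lambda\eta$.

Iterating $\hat U\hat\Lambda=E\hat U+U\Lambda H$ gives $\hat U=\sum_{k\ge0}E^kU\Lambda H\hat\Lambda^{-k-1}$. By telescoping,
$$\Lambda H\hat\Lambda^{-k-1}-\Lambda^{-k}H=-\sum_{j=0}^k\Lambda^{-j}K\hat\Lambda^{j-k-1}.$$
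Hence $\|\Lambda H\hat\Lambda^{-k-1}-\Lambda^{-k}W\|\lesssim(k+1)\eta(\lambda')^{-k}$. As $\sum_k(k+1)^2(\tau/\lambda')^{2k}\lesssim1$, the Cauchy–Schwarz inequality gives (2). It also gives $|(\tilde V-U)_i|\lesssim|F_i|$ and $|(\tilde V-U-EU\Lambda^{-1})_i|\lesssim|T_i|$, and (3) follows. ∎

For $S\subset[n]$, let $E^S$ be $E$ with the rows and columns in $S$ set to zero. Then $\|E^S\|\le\|E\|$. Define $F^S,T^S$ from $E^S$ as above when $\|E^S\|\le(1-3\varepsilon)\lambda$, and as zero otherwise. Thus $F^S$ depends only on $E^S$, vanishes on $S$, and satisfies
$$\|F^S\|_{HS}\lesssim\|E^SU\|_{HS}/\lambda.\tag{4}$$
Write $F^i=F^{\{i\}}$, and put
$$b_i=|Ee_i|,\qquad X_i=\sum_{j\ne i}E_{ij}U_j,\qquad Y_i=\sum_{j\ne i}E_{ij}F^i_j,$$
$$h_i=z^{-1}(Ee_i)^\top(z-E)^{-1}Ee_i,\qquad g_i=z\big((z-E)^{-1}\big)_{ii}=1+E_{ii}/z+h_i .$$

**Lemma 5.** On $\mathcal O$, for every $|z|\ge\tau$,
$$T_i=h_iU_i+(h_i+E_{ii}/z)X_i/z+g_iY_i/z.\tag{5}$$
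Furthermore, on $\mathcal O$,
$$|F_i|\lesssim(\mu b_i+|X_i|+|Y_i|)/\lambda,\tag{6}$$
$$|T_i|\lesssim\frac{b_i^2|U_i|}{\lambda^2}+\Big(|E_{ii}|+\frac{b_i^2}\lambda\Big)\frac{|X_i|}{\lambda^2}+\frac{|Y_i|}\lambda,\tag{7}$$
$$\|F-F^S\|_{HS}\lesssim\sqrt{|S|}\,\big(\|F\|_{2\to\infty}+\mu\|E\|/\lambda\big).\tag{8}$$

*Proof.* The rows outside $S$ of the equation $(z-E)V=zU$ give
$$(F-F^S)_{S^c}=(z-E_{S^c,S^c})^{-1}E_{S^c,S}V_S .$$
Together with $(F-F^S)_S=F_S$, this proves (8).

Take $S=\{i\}$ and substitute into row $i$ of the same equation. The Schur complement formula for $g_i$ yields
$$V_i=g_i\big(U_i+(X_i+Y_i)/z\big).$$
Since $(EU)_i=E_{ii}U_i+X_i$, this gives (5). Finally $|g_i|\lesssim1$, $|h_i|\lesssim b_i^2/\lambda^2$ and $|E_{ii}|\le b_i\le\lambda$, which give (6) and (7). ∎

## 4. Proof of Theorem 2

Each row of $E$ has independent entries, at most one of which is not centred. Hence $\mathbb Eb_i^2\le d$, and both $\mathbb E|X_i|^2$ and $\mathbb E|(EU)_i|^2$ are at most $rd/n$. Likewise $\mathbb E\|E^SU\|_{HS}^2\le rd$ for every deterministic $S$.

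Since $F^i$ is independent of row $i$, (4) gives
$$\mathbb E|Y_i|^2\le\frac dn\,\mathbb E\|F^i\|_{HS}^2\lesssim\frac{rd^2}{n\lambda^2}.$$
On $\mathcal O$ we have $|E_{ii}|+b_i^2/\lambda\le2b_i$. So (7) and the Cauchy–Schwarz inequality give
$$\mathbb E[1_{\mathcal O}|T_i|]\lesssim\frac d{\lambda^2}\big(|U_i|+\sqrt{r/n}\big).\tag{9}$$
Each entry of $U^\top EU$ has variance at most $2d/n$, and $\|\mathbb EE\|\le\sqrt{d/n}$. Therefore
$$\mathbb E\eta\lesssim r\sqrt{d/n}/\lambda+rd/\lambda^2.\tag{10}$$
By Lemma 4, on $\mathcal G$,
$$|R_i|\lesssim|T_i|+\eta|U_i|+\|EU\|\,|(EU)_i|/\lambda^2 .$$
The last term has expectation at most $rd/(\lambda^2\sqrt n)$. Now use (9) and (10). ∎

## 5. Moment estimates

In Sections 5 and 6 we assume (1), $1\le d\le n$, and $n$ large. The letters $s,p$ denote even integers with $2\le s\le p\le L$. Define
$$a(p,s)=\frac ps\Big(\frac dp\Big)^{1/s},\qquad N_p(Z)=\max_{s\le p}a(p,s)[Z]_s .$$
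Each $N_p$ is a norm. The next lemma is a version of Latała's inequality [8].

**Lemma 6.** Let $\xi_1,\dots,\xi_n$ be independent and centred, with $\mathbb E|\xi_j|^s\le d/n$ for $s\le p$. For deterministic vectors $Z_j$ in a Hilbert space,
$$\Big(\mathbb E\Big|\sum_j\xi_jZ_j\Big|^p\Big)^{1/p}\le CN_p(Z),$$
where $C$ is absolute.

*Proof.* At the cost of a factor 2, multiply the $\xi_j$ by independent random signs $\epsilon_j$. Expand the $p$th power of the norm into inner products. Only monomials that are even in every $\epsilon_j\xi_j$ survive, and their expectations are nonnegative. So the moment is at most $\mathbb E(\sum_j\epsilon_j\xi_j|Z_j|)^p$.

This equals $p!$ times the coefficient of $t^p$ in $\prod_j\big(1+\sum_{s\le p}t^s|Z_j|^s\,\mathbb E\xi_j^s/s!\big)$. With $N=N_p(Z)$, for every $t>0$ it is therefore at most
$$p!\,t^{-p}\exp\Big(\sum_{s\le p}\frac{t^sd[Z]_s^s}{s!}\Big)\le p^pt^{-p}\exp\Big(p\sum_{s\le p}(etN/p)^s\Big).$$
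Here we used $d[Z]_s^s\le p(sN/p)^s$ and $s^s\le e^ss!$. Take $t=p/(2eN)$. ∎

Put $\ell(p)=1+\log_+(p/d)$ and $\varphi(p)=\sqrt{p\max(d,p)}/\ell(p)$, so that $\varphi=\varphi(L)$. Directly from the definitions,
$$\sqrt d\le\varphi(p)\le\sqrt{dp}+p,\qquad \sqrt{d+L}\lesssim\varphi\lesssim d+L .$$

**Lemma 7.**

1. $a(p,s)\lesssim\varphi(p)$ and $a(p,s)\varphi(s)\lesssim\gamma\varphi(p)$.
2. $N_p(Z)\lesssim\sqrt d\,n^{-1/p}\|Z\|_{HS}$.
3. If $\|Z\|_{2\to\infty}\le m$ and $\|Z\|_{HS}\le n^{1/3}m$, then $N_L(Z)\lesssim(1+\sqrt{d/L})\,m$.

*Proof.* If $p\le d$, then $a(p,s)\le\varphi(p)/s$ and $\varphi(s)=\sqrt{ds}$, which gives part 1. If $p>d$, then
$$a(p,s)\le2(p/s)e^{-\ell(p)/s}\lesssim p/\ell(p)=\varphi(p),$$
$$a(p,s)\varphi(s)\lesssim p\big(\sqrt{d/s}\,e^{-\ell(p)/s}+1\big)\lesssim p\big(\sqrt{d/\ell(p)}+1\big)\le\gamma\varphi(p).$$

For the other parts put $x=p/s$. We have $a(p,s)\le x(1+\sqrt{d/p})$ and $n^{1/p}\ge e^{1/3}$. Part 2 follows from
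$$[Z]_s\le n^{-1/s}\|Z\|_{HS}\le e^{-(x-1)/3}n^{-1/p}\|Z\|_{HS}.$$
Part 3, where $p=L$, follows from $[Z]_s\le n^{-1/(3s)}m\le e^{-x/9}m$. ∎

**Lemma 8.** With probability at least $1-n^{-D-1}$, for all $i$,
$$|E_{ii}|\lesssim1,\quad b_i^2\lesssim d+\varphi,\quad |X_i|\lesssim\mu\varphi,\quad |Y_i|\lesssim N_L(F^i),\quad \|E\|\lesssim\sqrt{d+L}\lesssim\varphi .$$

*Proof.* By Markov's inequality and a union bound, it suffices to prove each bound for the $L$th moment norm, conditionally on $F^i$ in the case of $Y_i$. The first bound follows from (1). The next three follow from Lemma 6 and Lemma 7(1); for $b_i^2$ use $\xi_j=(E_{ij}^2-\mathbb EE_{ij}^2)/2$.

For the last bound, note that $\|\mathbb EE\|\le1$. By symmetrization and Jensen's inequality, we may replace $E-\mathbb EE$ by $(\zeta_{ij}E_{ij})$, where the $\zeta_{ij}=\zeta_{ji}$ are independent standard Gaussians. Bandeira and van Handel [3, Theorem 1.1] show that
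$$\mathbb E_\zeta\|(\zeta_{ij}E_{ij})\|\lesssim\max_ib_i+\sqrt{L}\,\max_{i,j}|E_{ij}|.$$
The norm is $\sqrt2\max|E_{ij}|$-Lipschitz in $\zeta$, so by Gaussian concentration its conditional $L$th moment norm obeys the same bound. Since $n^{2/L}\le e$, the two maxima have $L$th moment norms $O(\sqrt{d+\varphi})$ and $O(1)$. ∎

## 6. Proof of Theorem 3

**Proposition 9.** Suppose that $\mathbb P(\mathcal O)\ge1/2$ and $\lambda\ge C\gamma$, with $C=C(\varepsilon,D)$ large. On $\mathcal O$, outside an event of probability $2n^{-D-1}$, the bounds of Lemma 8 hold and
$$\|F\|_{2\to\infty}\lesssim\mu\varphi/\lambda,\qquad \max_i|Y_i|\lesssim\mu\gamma\varphi/\lambda .$$

*Proof.* **Step 1: all empirical moments, with constant probability.** With the convention $0/0=0$, put
$$\omega_{i,p}=\frac{b_i}{\varphi(p)}+\frac{|X_i|}{\mu\varphi(p)}+\frac{|Y_i|}{N_p(F^i)} .$$
Apply Lemma 6 to $\sum_{j\ne i}E_{ij}e_j$, to $X_i$, and conditionally to $Y_i$. With (1) for the diagonal entry, this gives $\mathbb E\omega_{i,p}^p\le C_1^p$. By Markov's inequality, with probability at least $1-\sum_{p\text{ even}}3^{-p}\ge7/8$,
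$$[\omega_{\cdot,p}]_p\le3C_1\quad\text{for all }p\le L .$$

Work on the intersection of this event with $\mathcal O$, and let $q=\max_{p\le L}[F]_p/\varphi(p)$. Lemma 7(1) gives $N_p(F)\lesssim q\gamma\varphi(p)$. By Lemma 7(2), (8) and $\|F\|_{2\to\infty}\le n^{1/p}[F]_p$,
$$\max_iN_p(F^i-F)\lesssim\sqrt d\,(\mu+[F]_p)\le\varphi(p)(\mu+\gamma q).$$
So (6) gives $|F_i|\lesssim\omega_{i,p}\,\varphi(p)(\mu+\gamma q)/\lambda$ for every $i$. Taking $[\,\cdot\,]_p$ and maximizing over $p$ yields $q\lesssim(\mu+\gamma q)/\lambda$. Since $\lambda\ge C\gamma$, we conclude that $q\lesssim\mu/\lambda$.

Let $\mathcal B$ be the set of symmetric matrices $E'$ that, together with their associated $F'$, satisfy
$$\|E'\|\le\min\{(1-3\varepsilon)\lambda,\,C_2\varphi\},\qquad \|F'\|_{2\to\infty}\le C_2\frac{\mu\varphi}\lambda,\qquad N_L(F')\le C_2\frac{\mu\gamma\varphi}\lambda .$$
By the bound on $q$, the inequality $n^{1/L}\le e$ and Lemma 8, we have $\mathbb P(E\in\mathcal B)\ge1/4$ for a suitable $C_2$.

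**Step 2: amplification.** The $n$ half-rows $(E_{ij})_{j\ge i}$ are independent. Let $\rho$ be the least number of half-rows that must be changed to move $E$ into $\mathcal B$. Changing one half-row changes $\rho$ by at most one. By the bounded differences inequality [10], each tail of $\rho-\mathbb E\rho$ at level $t$ is at most $e^{-2t^2/n}$. As $\mathbb P(\rho=0)\ge1/4$, we get $\mathbb E\rho\lesssim\sqrt n$. Hence $\rho\lesssim\sqrt{nL}$ with probability at least $1-n^{-D-1}$.

On this event there are $E'\in\mathcal B$ and $S\subset[n]$ with $|S|\lesssim\sqrt{nL}$ and $E^S=(E')^S$. Assume also that $\mathcal O$ and the bounds of Lemma 8 hold. The rest of the argument is deterministic. Put
$$m=\|F\|_{2\to\infty}+\mu\varphi/\lambda .$$
Apply (8) to the three differences $F-F^i$, $F-F^S$ and $F'-F^S$. For every $i$, this gives
$$\|F^i-F'\|_{2\to\infty}\lesssim m,\qquad \|F^i-F'\|_{HS}\lesssim(nL)^{1/4}m\lesssim n^{1/3}m .$$
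By Lemma 7(3),
$$|Y_i|\lesssim N_L(F^i)\lesssim N_L(F')+\sqrt d\,m\lesssim\gamma m .$$
Now (6) gives $m\lesssim\mu\varphi/\lambda+\gamma m/\lambda$. Hence $m\lesssim\mu\varphi/\lambda$, and both claims follow. ∎

To prove Theorem 3, insert these bounds into (7). Using $d+\varphi\lesssim\gamma\varphi$ and $d/\lambda\lesssim\gamma$, we obtain
$$\|T\|_{2\to\infty}\lesssim\mu\Big(\frac{\gamma\varphi}{\lambda^2}+\frac{\varphi^2}{\lambda^3}\Big),\qquad \|V\|_{2\to\infty}\lesssim\mu\Big(1+\frac\varphi\lambda\Big).\tag{11}$$
On $\mathcal G$ we also have $\eta\lesssim\min(1,\|E\|/\lambda)\lesssim\min(1,\varphi/\lambda)$. Both assertions now follow from (3). ∎

## 7. Proof of Theorem 1

Constants may now depend on $r,c_0,\delta$. Here $E_{ii}=-M_{ii}$, and (1) holds. All signal eigenvalues have modulus in $[c_0d,d]$. From $U=MU\Lambda^{-1}$ we get $\mu\lesssim n^{-1/2}$.

### 7.1 The spectral gap

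We use results of Benaych-Georges, Bordenave and Knowles [4, Theorem 1.2 and §1.5]. Suppose $1\ll d\ll\log n$. Let $\Delta=\log n/\log(\log n/d)$, and let $\deg_k$ be the $k$th largest degree. For fixed $k$, they show that whp:

- the $k$th largest eigenvalues of $A-\mathbb EA$ and of $\mathbb EA-A$ equal $\sqrt{\deg_k}+O(\sqrt d)+o(\sqrt\Delta)$;
- $\deg_k\le(1+o(1))\Delta$, with asymptotic equality when all expected degrees are equal.

Our graph can be coupled to contain $G(n,c_0d/n)$, so asymptotic equality holds for it too. Also $\|E-(A-\mathbb EA)\|\le1$. Hence, if $1\ll d\lesssim\sqrt{\log n}$,
$$\|E\|=(1+o_P(1))\sqrt\Delta,\qquad \lambda_k(E)=(1+o_P(1))\sqrt\Delta,\tag{12}$$
where $\lambda_k$ denotes the $k$th largest eigenvalue. If in addition $d\ge\sqrt{\log n}/\log\log n$, then $\sqrt\Delta\sim\lambda_*$.

In §§7.1–7.3, assume $\lambda\ge(1+\delta)\lambda_*$, and choose $\varepsilon$ with $(1-3\varepsilon)(1+\delta)>1$. Then $\mathbb P(\mathcal G)\to1$. Indeed, $\|EU\|=O_P(\sqrt d)=o_P(\lambda)$. Along subsequences with $d\lesssim\sqrt{\log n}$, the event $\mathcal O$ holds whp by (12). Along subsequences with $d\gg\sqrt{\log n}$, it holds whp by Lemma 8.

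Since $d\ge\lambda_*$, we also have
$$\gamma\asymp\sqrt{d\ell}=o(d),\qquad e^\ell\lesssim\min(d^2,L),\qquad \varphi\ge L/\ell,\qquad \varphi^2\ge dL/\ell^2.\tag{13}$$

### 7.2 Part (a) and the upper bounds in (b)

Since $\sum_{j\ne i}U_j^\top U_j=I-O(1/n)$, the eigenvalues of $\Sigma_i$ are of order $1/(nd)$. By Theorem 2,
$$(\hat UW^\top-U)_i=\sum_{j\ne i}E_{ij}U_j\Lambda^{-1}+O_P\big(1/(d\sqrt n)\big).$$
After multiplication by $\Sigma_i^{-1/2}$, the sum has identity covariance and independent centred summands bounded by $O(d^{-1/2})$. The error becomes $O_P(d^{-1/2})$. Lindeberg's theorem proves (a).

By (10), $\eta=O_P(1/d)$. With (13), this gives
$$(1+\varphi/d)\,\eta=o_P(\gamma\varphi/d^2).\tag{14}$$
Theorem 3 now gives the upper bounds in (b).

### 7.3 The lower bounds in (b)

We find one vertex at which all the main terms of (5) are large and positive.

Fix $z$ to be the Perron eigenvalue of $M$, so that $\lambda\le z\le d$. We may take the first column of $U$ to be its positive eigenvector. Let $u,f,t,x_i,y_i,f^S,t^S$ be the first columns of $U,F,T,X_i,Y_i,F^S,T^S$, evaluated at $z$ and multiplied by $\sqrt n$. The entries of $M$ are comparable, so $u_j\asymp1$.

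By the Cauchy–Schwarz inequality, evaluation at $z$ is a bounded functional on the power series in $1/z$ that lie in $\mathcal H$. So our earlier bounds transfer to these scalars.

Let $S=\{1,\dots,\lfloor\sqrt n\rfloor\}$. The matrix $E^S$ satisfies (1) and $\|E^S\|\le\|E\|$. Hence (9) and Proposition 9 apply to it as well.

**Step 1: many coordinates of $f^S$ are large.** For $j\notin S$, the variable $(E^Su)_j$ is a sum of independent bounded terms, with mean $O(1)$ and variance of order $d$. Let $I_j$ be the indicator of $(E^Su)_j\ge c_1\sqrt{d\ell}$. For small $c_1,c_2>0$, the Berry–Esseen theorem and (13) give
$$\mathbb EI_j\ge\mathbb P\big(N(0,1)\ge\sqrt\ell/4\big)-O(d^{-1/2})\ge4\alpha,\qquad \alpha:=c_2e^{-\ell/10}.$$
By (13), $\alpha\gtrsim\max(d^{-1/5},L^{-1/10})$.

For $j\ne j'$, the indicators $I_j$ and $I_{j'}$ are independent given $A_{jj'}$. By Berry–Esseen again, changing $A_{jj'}$ changes each conditional mean by $O(d^{-1/2})$. So their covariance is $O((d/n)\,d^{-1})=O(1/n)$. Chebyshev's inequality gives $\sum_jI_j\ge2\alpha n$ whp.

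Now $f^S=E^Su/z+t^S$, and (9) gives $\mathbb E[1_{\mathcal O}|t^S_j|]\lesssim1/d$. For any fixed $c>0$, the number of $j$ with $|t_j^S|>c\sqrt{\ell/d}$ is therefore $O_P(n/\sqrt d)=o_P(\alpha n)$. Also $|f^S|^2=O_P(n/d)$ by (4). So whp there is a set $J\subset S^c$, determined by $E^S$, such that
$$|J|=\lceil\alpha n\rceil,\qquad f_j^S\gtrsim\sqrt{\ell/d}\ \ (j\in J),\qquad |f^S|^2\le nL^{1/10}/d.\tag{15}$$

**Step 2: some vertex has many extra neighbours in $J$.** Condition on an $E^S$ satisfying (15). The pairs
$$x_i^\circ=\sum_{j\notin S}E_{ij}u_j,\qquad y_i^\circ=\sum_{j\notin S}E_{ij}f_j^S\qquad(i\in S)$$
are then independent. Let $k=\beta\varphi$, for a small constant $\beta\in(0,1)$ chosen below. Let $\theta=k/|J|$, which tends to zero.

Fix $i\in S$. Let $\mathbb Q$ be the law obtained by raising the probability of each edge $ij$, $j\in J$, from $M_{ij}$ to $M_{ij}+\theta$. Under $\mathbb Q$:

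- $x_i^\circ$ has mean $\gtrsim k$ and variance $\lesssim d+k$;
- $y_i^\circ$ has mean $\gtrsim k\sqrt{\ell/d}$ and variance at most $(d/n+\theta)|f^S|^2\lesssim(d+k/\alpha)L^{1/10}/d$.

By (13), both variances are negligible compared with the squared means. So for a small $c>0$, the event
$$B_i=\{x_i^\circ\ge ck,\ \ y_i^\circ\ge ck\sqrt{\ell/d}\}$$
has $\mathbb Q(B_i)\ge1/2$ for large $n$.

Bounding the relative entropy by its symmetrized version gives
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le\sum_{j\in J}\theta\log\frac{(M_{ij}+\theta)(1-M_{ij})}{M_{ij}(1-M_{ij}-\theta)}\lesssim k\log\Big(1+\frac{Ck}{\alpha d}\Big)\lesssim\beta L,$$
with constants independent of $\beta$. To check the last step, suppose first that $d\ge L$. Then $\alpha$ is a constant and $k^2/d=\beta^2L$. If instead $d<L$, the logarithm is $O(\ell)$ and $k\ell=\beta L$.

The data-processing inequality gives $\mathrm{KL}(\mathbb Q\|\mathbb P)\ge\mathbb Q(B_i)\log(1/\mathbb P(B_i))-\log2$. For small $\beta$, it follows that $\mathbb P(B_i)\ge n^{-1/4}/4$. By independence, whp $B_i$ occurs for some $i\in S$.

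**Step 3: restoring the edges at $S$.** For $i\in S$,
$$x_i-x_i^\circ=\sum_{j\in S\setminus\{i\}}E_{ij}u_j,\qquad y_i-y_i^\circ=\sum_{j\ne i}E_{ij}(f_j^i-f_j^S).$$
The coefficients are independent of row $i$. By Lemma 6 and Markov's inequality, whp these differences are $O(N_L(u1_S))$ and $O(N_L(f^i-f^S))$ for all $i\in S$.

By (8) and Proposition 9, applied to both $E$ and $E^S$, whp for all $i\in S$,
$$\max_j|f^i_j-f^S_j|\lesssim\varphi/d,\qquad |f^i-f^S|\lesssim n^{1/4}\varphi/d .$$
Lemma 7(3) therefore gives
$$|x_i-x_i^\circ|\lesssim1+\sqrt{d/L}=o(\varphi),\qquad |y_i-y_i^\circ|\lesssim(1+\sqrt{d/L})\,\varphi/d=o(\varphi/\sqrt d).$$
Together with Step 2 and Lemma 8, this shows that whp some vertex $i$ has $x_i\asymp\varphi$ and $y_i\gtrsim\gamma\varphi/d$.

**Step 4: conclusion.** Since $x_i\lesssim\sum_jA_{ij}$, this vertex has degree $\gtrsim\varphi$. Each of its edges has $E_{ij}\ge c_0$, so $b_i^2\gtrsim\varphi$. On $\mathcal O$ we have $(z-E)^{-1}\succeq I/(2z)$. Hence $g_i\ge1/2$ and $h_i\ge b_i^2/(2z^2)\gtrsim\varphi/d^2$.

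The only negative term in (5) is $E_{ii}x_i/z^2=O(\varphi/d^2)$, which is negligible because $\gamma\to\infty$. Thus
$$t_i\gtrsim\frac{\gamma\varphi}{d^2}+\frac{\varphi^2}{d^3},\qquad f_i=t_i+\frac{x_i+E_{ii}u_i}z\gtrsim\frac\varphi d .$$
The first column of $\tilde V$ is that of $V(z)$. So (2), (11) and (14) give
$$\sqrt n\,(RW^\top)_{i1}=t_i+o_P(\gamma\varphi/d^2),\qquad \sqrt n\,(\hat UW^\top-U)_{i1}=f_i+o_P(\gamma\varphi/d^2).$$
Since $\gamma=o(d)$, both lower bounds follow.

### 7.4 Part (c)

Now $\lambda\le(1-\delta)\lambda_*$, so $d\lesssim\sqrt{\log n}$ and (12) applies. If $d\ge\sqrt{\log n}/\log\log n$, then $\sqrt\Delta\sim\lambda_*$. Otherwise $\Delta\ge\log n/\log\log n\gg d^2$. In both cases $\sqrt\Delta\ge(1+\delta)\lambda$ for large $n$.

Since $M$ has rank $r$, interlacing gives $\lambda_r(A)\ge\lambda_{2r}(E)\ge(1+\delta/2)\lambda$ whp. So every diagonal entry of $\hat\Lambda$ has modulus at least $(1+\delta/2)\lambda$.

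Let $w$ be a column of $U$ whose eigenvalue $\lambda_w$ has modulus $\lambda$. The identity $(\hat\Lambda-\lambda_wI)\hat U^\top w=\hat U^\top Ew$ gives
$$|\hat U^\top w|\le\frac{2|Ew|}{\delta\lambda}=O_P(d^{-1/2}).$$
Given an orthogonal $O$, let $v$ be the corresponding column of $\hat UO^\top$, and let $B=\{i:|v_i-w_i|\ge1/(2\sqrt n)\}$. Splitting the inner product over $B^c$ and $B$ gives
$$1-|\hat U^\top w|\le\langle w-v,w\rangle\le\tfrac12+2\mu\sqrt{|B|}.$$
Hence whp $|B|\ge cn$, simultaneously for all $O$. The rows of $\hat UO^\top-U$ and $\hat U-UO$ have the same norms, which proves the first claim.

Finally, fix any alignment $O$, possibly random. Averaging over rows gives a deterministic $i_n$ whose error is at least $1/(2\sqrt n)$ with probability at least $c/2$. This error is of order at least $\sqrt d$ times the scale in (a), so the normalized row is not tight. ∎

## References

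1. E. Abbe, J. Fan, K. Wang. An $\ell_p$ theory of PCA and spectral clustering. *Ann. Statist.* 50 (2022).
2. E. Abbe, J. Fan, K. Wang, Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020).
3. A. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44 (2016).
4. F. Benaych-Georges, C. Bordenave, A. Knowles. Largest eigenvalues of sparse inhomogeneous Erdős–Rényi graphs. *Ann. Probab.* 47 (2019); arXiv:1704.02953.
5. J. Cape, M. Tang, C. E. Priebe. Signal-plus-noise matrix models: eigenvector deviations and fluctuations. *Biometrika* 106 (2019); arXiv:1802.00381.
6. J. Fan, Y. Fan, X. Han, J. Lv. Asymptotic theory of eigenvectors for random matrices with diverging spikes. *J. Amer. Statist. Assoc.* 117 (2022).
7. M. Krivelevich, B. Sudakov. The largest eigenvalue of sparse random graphs. *Combin. Probab. Comput.* 12 (2003).
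8. R. Latała. Estimation of moments of sums of independent real random variables. *Ann. Probab.* 25 (1997).
9. L. Lei. Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.
10. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics* (1989).
11. F. Xie. Entrywise limit theorems for eigenvectors of signal-plus-noise matrix models with weak signals. *Bernoulli* 30 (2024); arXiv:2106.09840.
12. F. Xie, Y. Zhang. Higher-order entrywise eigenvectors analysis of low-rank random matrices: bias correction, Edgeworth expansion, and bootstrap. arXiv:2401.15033.
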